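\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\begin{document}

\begin{center}
\Large\bf A short proof of birational superrigidity\\
for complete intersections of quadrics and cubics
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{quote}\small
We give a short proof of Pukhlikov's theorem on the birational
superrigidity of a generic complete intersection of $k_1$ quadrics
and $k_2\geq 2$ cubics in ${\mathbb P}^{2k_1+3k_2}$. The inductive
theory of multiplicities, which takes up most of the original
proof, is replaced by one dimension count for integral closures of
ideals. The argument works from dimension 9 on, and from dimension
7 on if $k_2\geq 3$.

Bibliography: 14 titles.
\end{quote}

\section*{Introduction}

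{\bf 0.1. The main result.} We work over ${\mathbb C}$. Given
integers $k_1,k_2\geq 0$, put
$$
k=k_1+k_2,\qquad M=k+k_2,\qquad d=2^{k_1}3^{k_2}.
$$
Consider a smooth complete intersection
$$
V=\{f_1=\dots=f_k=0\}\subset{\mathbb P}^{M+k},
$$
where $\deg f_i=2$ for $i\leq k_1$ and $\deg f_i=3$ for $i>k_1$.
It has dimension $M$ and degree $d$, and $-K_V$ is the hyperplane
class $H$.

{\bf Theorem 1.} {\it Suppose that either $k_2\geq 3$ and $M\geq
7$, or $k_2=2$ and $M\geq 9$. Then for all $(f_1,\dots,f_k)$ in a
non-empty Zariski open set the variety $V$ is birationally
superrigid: the pair $(V,\frac1n\Sigma)$ is canonical for every
mobile linear system $\Sigma\subset|nH|$. Moreover,

{\rm (i)} $V$ has no dominant rational map to a
positive-dimensional variety with generic fibre of negative
Kodaira dimension;

{\rm (ii)} every birational map from $V$ to a ${\mathbb
Q}$-factorial terminal Fano variety of Picard number one is an
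isomorphism;

{\rm (iii)} $\mathop{\rm Bir}V=\mathop{\rm Aut}V$, and this group
is trivial.}

This contains Theorem 1 of Pukhlikov's paper \cite{P13}, which
covers $k_2\geq 2$, $M\geq 12$ and the pairs
$(k_1,k_2)=(5,3),(3,4),(1,5),(2,4),(0,5)$. It also adds nine
families of dimension at most 11.

Only the canonicity needs a proof. It is standard \cite{P07} that
canonicity implies the equality of the virtual and actual
thresholds of canonical adjunction, the claims (i) and (ii), and
the equality $\mathop{\rm Bir}V=\mathop{\rm Aut}V$. Automorphisms
of $V$ are linear, because $-K_V=H$. A generic
positive-dimensional complete intersection of at least two
hypersurfaces of degrees $\geq 2$, not of type $(2,2)$, has no
non-trivial linear automorphisms; see \cite{CPZ} and
\cite[Theorem 1.1]{Cui}. From now on $k_1$ and $k_2$ are as in
Theorem 1.\vspace{0.3cm}

{\bf 0.2. The regularity conditions.} Take a point $o\in V$ and
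affine coordinates $z_1,\dots,z_{M+k}$ centred at $o$. Write
$$
f_i=q_{i,1}+q_{i,2}+q_{i,3},
$$
where $q_{i,j}$ is a form of degree $j$ and $q_{i,3}=0$ for $i\leq
k_1$. A bar over a form denotes its restriction to
$T_oV=\{q_{1,1}=\dots=q_{k,1}=0\}$. Let $E={\mathbb
P}(T_oV)\cong{\mathbb P}^{M-1}$ be the exceptional divisor of the
blow up of $o$. For a cycle $Y$ on $V$ we write $Y^+$ for its
strict transform and $Y_E=(Y^+\circ E)$ for its projectivized
tangent cone, so that $\deg Y_E=\mult_oY$. Here $\circ$ is the
proper intersection of cycles \cite{Ful}. Three objects depend
only on $V$ and $o$:
\begin{itemize}
\item the tangent section $T=V\cap\{q_{1,1}=\dots=q_{k,1}=0\}$;
\item the subscheme $\Gamma\subset E$ given by the $k$ quadrics
$\bar q_{i,2}$;
\item the subscheme $\Delta\subset\Gamma$ given by these quadrics
and the $k_2$ cubics $\bar q_{i,3}$, $i>k_1$. Its points are the
directions of the lines on $V$ through $o$.
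\end{itemize}
Let ${\cal I}\subset{\cal O}_E$ be the ideal of $\Delta$. For a
linear subspace $\Pi\subset E$ let $\Delta_\Pi\subset\Pi$ be the
subscheme defined by the {\it integral closure} of ${\cal I}{\cal
O}_\Pi$. We use the following conditions at $o$.

(R1) $\dim\Gamma=k_2-1$, and $\Delta$ is finite or empty.

(R2) Every irreducible component of $T$ through $o$ spans a linear
space of dimension at least $M-1$.

(R3) For every linear subspace $\Pi\subset E$ of dimension $r\geq
1$, the scheme $\Delta_\Pi$ either lies in a hyperplane of $\Pi$
or has length $r+1$.

(R4) (Imposed only for $k_2=2$.) We have $\dim T_p\Gamma\leq M-5$
for all $p\in\Delta$. If a line contained in $\Gamma$ meets
$\Delta$ in a scheme of length $\geq 2$, then $\Delta$ consists of
two reduced points.

Call the point $o$ {\it degenerate} if some irreducible component
of $\Gamma$ lies in a linear subspace of codimension two in $E$.
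Call $V$ {\it regular} if (R1)--(R4) hold at all its points and
its degenerate points lie in a closed set of dimension at most
two. Theorem 1 splits into two statements.

{\bf Theorem 2.} {\it For all $(f_1,\dots,f_k)$ in a non-empty
Zariski open set the variety $V$ is regular.}

{\bf Theorem 3.} {\it If $V$ is regular, then $(V,\frac1n\Sigma)$
is canonical for every mobile linear system
$\Sigma\subset|nH|$.}\vspace{0.3cm}

{\bf 0.3. Plan of the paper and earlier work.} We prove Theorem 3
in \S 1 and Theorem 2 in \S 2. No result of \cite{P13} is assumed.

The method of maximal singularities goes back to Iskovskikh and
Manin \cite{IM}. Using hypertangent divisors, Pukhlikov proved the
superrigidity of generic complete intersections of index one for
$M\geq 2k+1$ in \cite{P01}. In \cite{P14} he treated the case
$M\geq\max\{k+3,7\}$ when some equation has degree at least 4. The
latter paper uses the $8n^2$-inequality, which was proposed by
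Cheltsov \cite{Ch} and proved in \cite{P10}. The later theorems of
Evans and Pukhlikov \cite{EP} and of Zhuang \cite{Zh} need $M\geq
8k\log k$ and $M\geq 10k$ respectively, whereas here $M\leq 2k$.
For our varieties we know of no earlier proof other than
\cite{P13}.

The general plan of \S 1 is Pukhlikov's. The way the
$8n^2$-inequality is used comes from \cite{P14}. From \cite{P13}
we take the idea of splitting off the lines through $o$, since all
other curves satisfy $\mult_o\leq\frac23\deg$. The difficulty is
to bound the multiplicities with which the lines appear. In
\cite[\S\S 2--5]{P13} this is done by an induction on tuples of
polynomials, a count of words and of lattice points, and numerical
tables.

The new step is the condition (R3). It extends the linear
independence of the points of $\Delta$, noted in \cite{P13}, to
the scheme structure given by the integral closure. Passing to the
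integral closure does not change the order of an ideal along a
curve, so (R3) bounds the multiplicities of the lines at once
(Lemmas 1.2 and 1.3). On the other hand, by a theorem of Northcott
and Rees \cite{NR}, the scheme $\Delta_\Pi$ is determined by $r$
general combinations of the $M$ equations. The other $M-r$
equations must vanish on it, and this proves (R3) for a generic
$V$. For reduced subvarieties, counting in this way inside the
linear span is the method of \cite[\S 3]{P01} and \cite{P14}.

The case $k_2=2$ needs one more step (Sec.~1.4). In \cite{P13}
degenerate points are excluded by a reference to \cite{P14}, whose
assumption $M\geq k+3$ means $k_2\geq 3$. For $k_2=2$ it is only
$M-2$ conditions for the curve $\Gamma$ to contain a line. This is
why we allow degenerate points.

\section*{\S 1. Exclusion of maximal singularities}

This section contains the proof of Theorem 3. Throughout, $V$ is
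regular. Once the point $o$ is chosen, we put
$\rho(Y)=\mult_oY/\deg Y$.\vspace{0.3cm}

{\bf 1.1. A subvariety of high multiplicity.} Suppose that
$(V,\frac1n\Sigma)$ is not canonical. Let $B$ be a centre of a
non-canonical singularity, of the largest possible dimension. Let
$o\in B$ be a general point, and let $Z$ be the intersection cycle
of two general members of $\Sigma$. Thus $\deg Z=n^2d$. We use
three local facts, valid on any smooth variety.
\begin{itemize}
\item $\mult_B\Sigma>n$, see \cite{P07}.
\item (The $4n^2$-inequality \cite{P07}.) If $\codim B\geq 3$,
then $\mult_BZ>4n^2$.
\item (The $8n^2$-inequality \cite[Proposition 4.1]{P10}, in the
form of \cite[Proposition 3]{P14}.) If $\codim B\geq 4$, then
$\mult_oZ+\mult_PZ^+>8n^2$ for some linear subspace $P\subset E$
of codimension two.
\end{itemize}

Let $T'$ be a component of $T$ through $o$. Then $\dim T'\geq
M-k=k_2$, and $T'_E$ is supported on $\Gamma$. So by (R1) we have
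$\dim T'=k_2$, and the components of $T'_E$ are components of
$\Gamma$.

{\bf Lemma 1.1.} {\it There is an irreducible subvariety $Q\subset
V$ of codimension $c\in\{2,3\}$ with $\rho(Q)>2^c/d$ that contains
no component of $T$ through $o$.}

{\bf Proof.} If $\codim B=2$, then $d$ divides $\deg B$ by the
Lefschetz theorem. Since $\mult_BZ>n^2$, this gives $\deg Z>n^2d$,
which is false.

Let $\codim B=3$. Some component $Q$ of $Z$ has
$\mult_BQ>\frac4d\deg Q$. As $o$ is general and $\dim B>2$, the
point $o$ is not degenerate, $B$ is smooth at $o$, and
$\mult_oQ=\mult_BQ$. For every point $v$ of the linear space $B_E$
we get
$$
\mult_vQ_E\geq\mult_vQ^+\geq\mult_BQ=\deg Q_E.
$$
Hence each component of $Q_E$ is a cone with vertex $B_E$. Its
dimension is $\dim B_E+1$, so it is a linear subspace of
codimension two in $E$. Therefore $Q_E$ contains no component of
$\Gamma$, and $Q$ contains no component of $T$ through $o$.

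Let $\codim B\geq 4$. Denote by $\widehat P\cong{\mathbb P}^{M-2}$
the linear space through $o$ with the tangent directions $P$. By
(R1) it does not lie on $V$, so it contains no component of $Z$.
By (R2) it contains no component of $T$ through $o$. Both
statements then hold for the section $L$ of $V$ by a general
hyperplane containing $\widehat P$. The cycle $(Z^+\circ L^+)$ is
the sum of $(Z\circ L)^+$ and an effective cycle $Z'$ on $E$, in
which $P$ has coefficient at least $\mult_PZ^+$. Thus
$$
\mult_o(Z\circ L)=\mult_oZ+\deg Z'>8n^2,
$$
and we take for $Q$ a component of $(Z\circ L)$ with the largest
$\rho$. Q.E.D.\vspace{0.3cm}

{\bf 1.2. Tangent and hypertangent divisors.} The {\it tangent
divisors} are the hyperplane sections $\sum\lambda_iq_{i,1}=0$ of
$V$. Their base locus is $T$. Since $q_{i,1}=-q_{i,2}-q_{i,3}$ on
$V$, a general one has multiplicity 2 at $o$, with the tangent
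cone $\sum\lambda_i\bar q_{i,2}=0$.

The {\it hypertangent divisors} are the quadric sections
$$
\sum_{i=1}^ks_iq_{i,1}+\sum_{i>k_1}\lambda_i(q_{i,1}+q_{i,2})=0,
$$
where the $s_i$ are linear forms in $z_*$. A general one has
multiplicity 3 at $o$, with the tangent cone $\sum\bar s_i\bar
q_{i,2}+\sum\lambda_i\bar q_{i,3}=0$. These cubic forms generate
the sheaf ${\cal I}(3)$. Away from $o$, the equations of the
hypertangent divisors and the $f_i$ generate the same ideal as all
the $q_{i,j}$. So away from $o$ the base scheme is the cone over
$\Delta$, supported on the lines of $V$ through $o$.

Let $Y\ni o$ be irreducible of dimension $\geq 2$, and let $D$ be
a tangent (respectively, hypertangent) divisor not containing $Y$.
Then some component $Y'$ of $(Y\circ D)$ has $\rho(Y')\geq
2\rho(Y)$ (respectively, $\rho(Y')\geq\frac32\rho(Y)$). We say
that $Y'$ is obtained by {\it cutting} $Y$ with $D$.

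Choose a general tuple $D_1,\dots,D_{k-c}$ of tangent divisors.
Since $\dim_oT=k_2$, the set $Q\cap D_1\cap\dots\cap D_i$ has
dimension $M-c-i$ at $o$ for all $i\leq k-c$. Cutting $Q$ with
these divisors in turn, we get an irreducible subvariety $W\subset
Q\cap D_1\cap\dots\cap D_{k-c}$ with
\begin{equation}\label{W}
\dim W=k_2,\qquad
\rho(W)>\frac{2^k}{d}=\left(\frac23\right)^{k_2},\qquad
W\not\subset T.
\end{equation}
The last property holds because otherwise $W$ would be a component
of $T$ through $o$.\vspace{0.3cm}

{\bf 1.3. The contribution of the lines.} For an irreducible curve
$C\subset E$ with normalization $\widetilde C$ put
$$
b(C)=\sum_{x\in\widetilde C}\ord_x{\cal I},
$$
and extend $b$ to 1-cycles by linearity.

{\bf Lemma 1.2.} {\it If $p\in C\cap\Delta$, then $b(C)\leq\deg
C+\mult_pC$. In particular, $b(C)\leq 2\deg C$ for every curve
$C$.}

{\bf Proof.} Let $\Pi\cong{\mathbb P}^r$ be the span of $C$.
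Choose a subscheme $\Delta'\subset\Delta_\Pi$ of colength one that
agrees with $\Delta_\Pi$ outside $p$. By (R3), either $\Delta_\Pi$
lies in a hyperplane of $\Pi$ or $\Delta'$ has length $r$. In both
cases a non-zero linear form $l$ on $\Pi$ vanishes on $\Delta'$.
Let $l'$ be a general linear form vanishing at $p$. Then $ll'$
vanishes on $\Delta_\Pi$, that is, it is integral over ${\cal
I}{\cal O}_\Pi$. Hence $\ord_x{\cal I}\leq\ord_xl+\ord_xl'$ for
all $x\in\widetilde C$. Sum over the points $x$ lying over
$\Delta$. The form $l$ is non-zero on $C$ and contributes at most
$\deg C$, while $l'$ contributes $\mult_pC$. Finally, $b(C)=0$ if
$C$ misses $\Delta$. Q.E.D.

Now let $S\subset V$ be an irreducible surface through $o$, and
put $\delta=\deg S$, $\mu=\mult_oS$. For a general hypertangent
divisor $D$ write
$$
(S\circ D)=\Lambda+N,\qquad m=\deg\Lambda,
$$
where $\Lambda$ collects the components that are lines through
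$o$.

{\bf Lemma 1.3.} {\it We have $m\leq b(S_E)$ and $9\mu\leq
4\delta+m$. If $S\not\subset T$, then also $6\mu\leq 2\delta+m$.}

{\bf Proof.} Since $\Delta$ is finite, the cubic $D_E$ contains no
component of $S_E$. So we have an equality of 0-cycles
$\Lambda_E+N_E=(S_E\circ D_E)$. The part of the right hand side
supported on $\Delta$ has degree $b(S_E)$, because $D_E$ is a
general member of a system generating ${\cal I}(3)$. As
$\Lambda_E$ is supported on $\Delta$, we get $m\leq b(S_E)$.

We also see that $\mult_oN=3\mu-m$, while $\deg N=2\delta-m$.
Another general hypertangent divisor contains no component of $N$,
so $3(3\mu-m)\leq 2(2\delta-m)$. If $S\not\subset T$, then $S\cap
T$ contains finitely many curves, and of these $D$ contains only
the lines through $o$. A general tangent divisor then contains no
component of $N$, so $2(3\mu-m)\leq 2\delta-m$. Q.E.D.

{\bf Proof of Theorem 3 for $k_2\geq 3$.} By the two lemmas $m\leq
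2\mu$, and hence $\rho(S)\leq\frac47$ for every surface $S$. But
cutting $W$ with one general tangent divisor and then with $k_2-3$
general hypertangent divisors gives, by (\ref{W}), a surface $S$
with
$$
\rho(S)>\left(\frac23\right)^{k_2}\cdot
2\cdot\left(\frac32\right)^{k_2-3}=\frac{16}{27}>\frac47.
$$
This is a contradiction. Q.E.D.\vspace{0.3cm}

{\bf 1.4. The case of two cubics.} Let $k_2=2$, so that $k=M-2$
and $\Gamma$ is a curve. Now $S=W$ is itself a surface, with
$S\not\subset T$ and $\mu>\frac49\delta$. Since $k-c\geq M-5$, the
cycle $S_E$ lies on the quadrics $G_i=(D_i)_E$, $i=1,\dots,M-5$.
They are general members of the system spanned by the $\bar
q_{j,2}$.

{\bf Lemma 1.4.} {\it An irreducible curve $C\subset
G_1\cap\dots\cap G_{M-5}$ with $b(C)>\frac32\deg C$ is a line
contained in $\Gamma$.}

{\bf Proof.} We first show that a line $\ell\not\subset\Gamma$
through a point $p\in\Delta$ cannot lie on all the $G_i$. The
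forms $\bar q_{j,2}|_\ell$ vanish at $p$, so they span a space of
dimension 1 or 2. If the dimension is 2, then containing $\ell$
imposes $2(M-5)$ conditions on the tuple $(G_i)$. The lines
through $p$ depend on only $M-2<2(M-5)$ parameters, since $M\geq
9$. If the dimension is 1, there are $M-5$ conditions. In this
case $\ell$ meets $\Gamma$ at a second point or is tangent to the
scheme $\Gamma$ at $p$. By (R4) such lines depend on at most $M-6$
parameters. As $\Delta$ is finite, the claim follows.

By Lemma 1.2, $\mult_pC>\frac12\deg C$ for some $p\in\Delta$. In
affine coordinates centred at $p$ write the equation of $G_i$ as
$l+q$, with $l$ linear and $q$ quadratic. On $C$ the form $l=-q$
vanishes at $p$ with total order at least $2\mult_pC>\deg C$. So
$l$ and $q$ both vanish on $C$. Thus the cone over $C$ with vertex
$p$ lies on all the $G_i$, and hence on the curve $\Gamma$.
Therefore $C$ is a line on $\Gamma$. Q.E.D.

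{\bf Proof of Theorem 3 for $k_2=2$.} If $b(S_E)\leq\frac32\mu$,
then Lemma 1.3 gives $6\mu\leq 2\delta+\frac32\mu$, contrary to
$\mu>\frac49\delta$. So by Lemma 1.4 there is a line
$C\subset\Gamma$ with $b(C)\geq 2$. By (R4), $\Delta$ consists of
two reduced points of $C$.

Take the corresponding lines $\ell_1,\ell_2\subset V$ as the first
two coordinate axes. Let $J=(z_1z_2,z_3,\dots,z_{M+k})$ be the
ideal of their union and ${\mathfrak m}$ the ideal of $o$. The
forms $q_{i,2}$ vanish on the plane spanned by the two lines,
because $C\subset\Gamma$. The forms $q_{i,3}$ vanish on both
lines. So all these forms lie in ${\mathfrak m}J$, and
\begin{equation}\label{mJ}
q_{i,1}|_V\in{\mathfrak m}J{\cal O}_{V,o},\qquad i=1,\dots,k.
\end{equation}
Since $\Delta$ is reduced, the equations of the hypertangent
divisors generate the ideal of $\ell_1\cup\ell_2$ away from $o$.
Hence $m=\mult_{\ell_1}S+\mult_{\ell_2}S$.

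Let $L$ be a general hyperplane section through $o$. The 1-cycle
$K=(S\circ L)$ has degree $\delta$, multiplicity $\mu$ at $o$, and
no component in $T$. Let $\Phi$ be the divisor of a general linear
combination of the generators of $J$. On each branch of $K$ at $o$
it has the same order as $J$. For a general tangent divisor $D'$
we deduce from (\ref{mJ}) that
$$
\delta\geq(K\cdot D')_o\geq\mu+(K\cdot\Phi)_o
=\mu+((S\circ\Phi)\cdot L)_o\geq\mu+m.
$$
The last step holds because $(S\circ\Phi)$ contains $\ell_j$ with
coefficient at least $\mult_{\ell_j}S$. Together with $6\mu\leq
2\delta+m$ this gives $\mu\leq\frac37\delta<\frac49\delta$, a
contradiction. Q.E.D.

\section*{\S 2. Counting conditions. Proof of Theorem 2}

We prove one counting lemma, which handles (R1)--(R3) and the
degenerate points. The condition (R4) is then checked
directly.\vspace{0.3cm}

{\bf 2.1. Subschemes attached to a tuple of polynomials.} Let $I$
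be a proper ideal of finite colength in the local ring of a point
of ${\mathbb C}^c$, with a given finite set of generators. We use
two classical theorems.
\begin{itemize}
\item (Northcott and Rees \cite{NR}, \cite[Theorem 8.6.6]{HS}.)
The ideal generated by $c$ general ${\mathbb C}$-linear
combinations of the generators has the same integral closure as
$I$. Its colength is the multiplicity $e(I)$, and no choice of $c$
combinations gives a smaller colength.
\item (Rees, see \cite[Theorem 11.3.1]{HS}.) A non-unit $f$ is
integral over $I$ if and only if $e(I+(f))=e(I)$.
\end{itemize}

{\bf Definition 2.1.} A subscheme $X$ of an affine space is {\it
attached} to a tuple of polynomials $g$ in either of two cases:

(a) $X$ is an irreducible component of the set $\{g=0\}$, with the
reduced structure;

(b) $X$ is supported at some of the isolated points of $\{g=0\}$,
and at each of them it is defined by the integral closure of the
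ideal $(g)$.

A tuple has finitely many attached subschemes, and it vanishes on
each of them.

All the sets of tuples that occur below are constructible. For
conditions on irreducible components this is standard. For
integral closures, note that when the degrees are bounded,
B\'ezout's theorem bounds the number of isolated zeros and their
multiplicities. The two theorems above then express integral
dependence through finitely many conditions of the form ``these
polynomials generate an ideal of colength $j$ at this point''.
Such conditions are constructible, and Chevalley's theorem
applies.

Fix polynomials $a=(a_1,\dots,a_s)$ and a finite-dimensional space
$U$ of polynomials. Let $h(X)$ be the rank of the restriction map
$U\to{\cal O}(X)$.

{\bf Lemma 2.1.} {\it Let ${\cal B}$ be the set of $u\in U^s$ such
that $a+u$ has an attached subscheme $X$ of codimension $c$ with
$h(X)\geq h$. Then $\codim{\cal B}\geq(s-c)h$.}

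{\bf Proof.} A subscheme of codimension $c$ attached to a tuple is
also attached to $c$ general linear combinations of its entries.
In case (a) this is clear, and in case (b) it is the theorem of
Northcott and Rees.

Let ${\cal B}'\subset GL_s\times U^s$ consist of the pairs
$(\alpha,u)$ with the following property: some $X$ of codimension
$c$ with $h(X)\geq h$ is attached to the first $c$ entries of
$\alpha a+\alpha u$, and the other entries vanish on $X$. By the
previous paragraph, $\dim{\cal B}'\geq s^2+\dim{\cal B}$.

Now fix $\alpha$ and use $v=\alpha u$ as coordinates on $U^s$.
Once $v_1,\dots,v_c$ are chosen, there are finitely many
possibilities for $X$. For each of them, each of
$v_{c+1},\dots,v_s$ is confined to an affine subspace of $U$ of
codimension at least $h$. So $\dim{\cal B}'\leq s^2+s\dim
U-(s-c)h$. Q.E.D.\vspace{0.3cm}

{\bf 2.2. The conditions (R1)--(R3) and degenerate points.} Fix
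$o$ and linearly independent forms $q_{i,1}$. The conditions at
$o$ depend only on the $M$ forms $\bar q_{i,2}$, $i\leq k$, and
$\bar q_{i,3}$, $i>k_1$. Let ${\cal G}$ be the vector space of all
such tuples of forms.

{\bf Proposition 2.1.} {\it The tuples violating one of {\rm
(R1)--(R3)} have codimension at least $M+1$ in ${\cal G}$. The
tuples for which $o$ is degenerate have codimension at least
$M-2$.}

{\bf Proof.} Fix a linear subspace $\Pi\subset E$ of dimension
$r\geq 1$, and let $U$ be the space of quadratic forms on $\Pi$.
We apply Lemma 2.1 in two settings.

For $\Gamma$ and $\Delta$ we restrict their $s=k$, respectively
$s=M$, equations to an affine chart of $\Pi$. There $U$ is the
space of polynomials of degree $\leq 2$. We take for $a_i$ the
terms of degree 3, and keep them fixed. The chart must meet the
component, or contain the finite scheme, under consideration.
Finitely many charts suffice, as the number of points is bounded.

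For $T$ we restrict its $s=k$ equations $\bar q_{i,3}+\bar
q_{i,2}$ to the vector space $\widehat\Pi\subset T_oV$ over $\Pi$,
and take $a_i=\bar q_{i,3}|_{\widehat\Pi}$.

Now let $\Pi$ vary in the Grassmannian. In either setting, the
tuples which for some $\Pi$ have an attached subscheme $X$ of
codimension $c$ with $h(X)\geq h$ form a set of codimension at
least
\begin{equation}\label{count}
(s-c)h-(r+1)(M-1-r).
\end{equation}

We need two well-known bounds for $h(X)$. If $X$ is an irreducible
variety spanning $\Pi$ (or $\widehat\Pi$), then $h(X)\geq 2r+1$.
Indeed, the products of two linear forms make up a closed cone of
dimension $2r+1$ in $U$, and no non-zero product vanishes on $X$.
If $X\subset\Pi$ is a finite scheme of length $\geq r+2$ lying in
no hyperplane, then $h(X)\geq r+2$. Otherwise the polynomials of
degree $\leq 2$ would have the same $(r+1)$-dimensional image in
${\cal O}(X)$ as those of degree $\leq 1$. This image would be a
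subalgebra containing the coordinates, hence the whole of ${\cal
O}(X)$.

If (R1) or (R3) fails, we are in one of the following cases. In
the first two, $\Pi$ is the span of $X$.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$X$ & $s$ & $c$ & $h$\\
\hline
a component of $\Delta$ of dimension $\geq 1$ & $M$ & $\leq r-1$ & $2r+1$\\
a component of $\Gamma$ of dimension $\geq k_2$ & $k$ & $\leq r-k_2$ & $2r+1$\\
a finite scheme $\Delta_\Pi$ violating (R3) & $M$ & $r$ & $r+2$\\
\hline
\end{tabular}
\end{center}
In each case $s-c\geq M-r$ and $h\geq r+2$, so (\ref{count}) is at
least
$$
(M-r)(r+2)-(r+1)(M-1-r)=M+1.
$$

If $o$ is degenerate, or (R2) fails, let $X$ be the offending
component of $\Gamma$, or of $T$, and let $\Pi$, or $\widehat\Pi$,
be its span. In both cases $1\leq r\leq M-3$, $s=k$, $c\leq
r+1-k_2$ and $h=2r+1$. So (\ref{count}) is at least
$$
(M-1-r)(2r+1)-(r+1)(M-1-r)=r(M-1-r)\geq M-2.
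$$
For (R2) we may assume that $r\geq 2$, since a plane on $V$
through $o$ already violates (R1). Then $r(M-1-r)\geq 2(M-3)\geq
M+1$, because $M\geq 7$. Q.E.D.\vspace{0.3cm}

{\bf 2.3. The condition (R4) and the end of the proof.}

{\bf Proposition 2.2.} {\it For $k_2=2$ the tuples violating {\rm
(R4)} have codimension at least $M+1$ in ${\cal G}$.}

{\bf Proof.} For a fixed $p\in E$ it is $M$ conditions that
$p\in\Delta$. If moreover $\dim T_p\Gamma\geq M-4$, then the
$(M-2)\times(M-1)$ Jacobian matrix of the quadrics at $p$ has rank
at most 3. This is $(M-5)(M-4)$ further conditions. Letting $p$
vary, we get codimension at least $1+(M-5)(M-4)\geq M+1$.

For the second part of (R4), consider the pairs $(\Theta,g)$,
where $\Theta\subset E$ is a subscheme of length two, $g\in{\cal
G}$, the quadrics of $g$ vanish on the line $\ell$ spanned by
$\Theta$, and the cubics vanish on $\Theta$. These pairs form a
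vector bundle over the Hilbert scheme of two points of $E$. Its
total space is irreducible, of dimension
$$
\dim{\cal G}+2(M-1)-3(M-2)-4=\dim{\cal G}-M.
$$
So it is enough to check that for a general pair $\Theta$ is
reduced and $\Delta=\Theta$. The first is clear. On the
$(M-1)$-dimensional variety $E\setminus\ell$ the $M$ forms move in
systems without base points, so they have no common zero there.
Near $\Theta$ the $M-2$ quadrics generate the ideal of $\ell$, and
on $\ell$ the two cubics cut out exactly $\Theta$. Q.E.D.

{\bf Proof of Theorem 2.} The variety of pairs $(o,(f_*))$, with
$V$ smooth and $o\in V$, has relative dimension $M$ over the space
of tuples $(f_*)$. For fixed $o$ and $q_{i,1}$, the remaining
coefficients of the $f_i$ map linearly onto ${\cal G}$. By
Propositions 2.1 and 2.2, the pairs violating one of (R1)--(R4)
form a constructible set of codimension at least $M+1$. This set
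cannot dominate the space of tuples. The pairs with $o$ degenerate
form a constructible set of codimension at least $M-2$, so its
fibre over a general tuple has dimension at most two. This proves
Theorem 2, and with it Theorem 1. Q.E.D.

\end{document}
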